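\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\dimH}{dim_H}

\title{Porosities and dimensions of measures near the maximal porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measure on $\R^n$ whose porosity $p$ is close to $\frac12$ cannot have dimension much above $n-1$. We determine how far above it can be. For $n\ge2$ and $\delta=1-2p$, the largest possible packing dimension is
\[
n-1+\frac{\log2}{\log(1/\delta)}+\delta^{1+o(1)} .
\]
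No doubling condition is needed. The last term is positive, so the familiar Cantor set of parallel hyperplanes is not extremal, although it is extremal up to a power of $\delta$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to sharpen the theorem of Eckmann, J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite{EJJ1,EJJ2}, which bounds the dimension of a doubling measure in terms of the size of its voids. We ask two questions.
\begin{itemize}
\item How large can the dimension be when the voids are almost as large as possible?
\item Can a fractal in $\R^n$ do better than a stack of parallel hyperplanes, by bending or folding between its voids?
\end{itemize}
We answer both for arbitrary measures. Bending does raise the dimension, and we find the exact power of $\delta$ that can be gained by this or any other means.

Sections 2 and 3 contain the background and the statements. The upper bound is proved in Sections 4--6, and the example which shows its sharpness is built in Section 7.

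\section{Measures and sets}

The porosity $p$ of a set is the relative radius of the voids seen from each of its points at all small scales. It is at most $\frac12$, and we always write $\delta=1-2p$. Mattila \cite{M} showed that the largest dimension of a set of porosity $p$ in $\R^n$ tends to $n-1$ as $\delta\to0$. Salli \cite{S} proved the bound
\begin{equation}\label{salli}
n-1+\frac{C_n}{\log(1/\delta)} .
\end{equation}
He also found the exact answer on the line, which is $\log2/\log(1+1/\delta)$.

For a measure one allows a void to contain a small fraction of the nearby mass. In \cite{EJJ1,EJJ2} the bound \eqref{salli} was transferred to measures satisfying the doubling condition. After the work in \cite{JJ,BS}, that condition was removed for the packing dimension by Beliaev et al.\ \cite{B}. Other proofs and extensions are in \cite{KRS,SSS}. K\"aenm\"aki, Sahlsten and Shmerkin \cite{KSS} then showed that the largest dimension is the same for sets and for measures, and the same for Hausdorff and packing dimension. Its value for $n\ge2$ is not known; see the survey \cite{Sh}. The upper and lower bounds in these papers differ by a quantity of order $1/\log(1/\delta)$.

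It is easy to see informally why the line is special. There, a piece of the set has only two ends from which a large void can approach it. It can therefore split only in two each time the scale shrinks by a factor of about $\delta$. In $\R^n$ the voids may come from any direction. We shall show that, on average, their directions hardly change from one scale to the next, except for reversals. The count on the line then applies along the normals to the set.

\section{Porosities of measures}

We use the definitions of \cite{EJJ1}, with closed balls $B(x,r)$. For a Borel probability measure $\mu$ on $\R^n$, let $\por(\mu,x,r,\varepsilon)$ be the supremum of those $q\ge0$ for which some ball $B(z,qr)\subset B(x,r)$ has mass at most $\varepsilon\mu(B(x,r))$. Set
\[
\por(\mu,x)=\lim_{\varepsilon\downarrow0}\liminf_{r\downarrow0}\por(\mu,x,r,\varepsilon),
\]
and let $\por(\mu)$ be the essential supremum of $\por(\mu,x)$. For a set $A$, define $\por(A,x,r)$ in the same way with balls disjoint from $A$, and put $\por(A)=\inf_{x\in A}\liminf_{r\downarrow0}\por(A,x,r)$. The packing dimension $\dimp(\mu)$ is the essential infimum of
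\[
\overline d(\mu,x)=\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r},
\]
and $\dimH(\mu)$ is defined likewise with the lower limit.

\medskip\noindent\textbf{Example 1.}
The Cantor set with two pieces of ratio $\delta/(1+\delta)$ has porosity at least $p$. So does its product with $[0,1]^{n-1}$, whose dimension is
\[
n-1+\frac{\log 2}{\log(1+1/\delta)}
=n-1+\frac{\log2}{\log(1/\delta)}-O\Big(\frac{\delta}{\log^2(1/\delta)}\Big).
\]
This is the standard example for \eqref{salli}.

\medskip
Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$. There are $p_n<\frac12$ and $c,C>0$, depending only on $n$, such that the following holds for $p_n<p<\frac12$ and $\delta=1-2p$.
\begin{enumerate}
\item[(a)] Every Borel probability measure $\mu$ on $\R^n$ satisfies
\[
\overline d(\mu,x)\le n-1+\frac{\log2}{\log(1/\delta)}+C\delta\log^2(1/\delta)
\]
at $\mu$-almost every $x$ with $\por(\mu,x)\ge p$. The same bound holds for the packing dimension of every set $A\subset\R^n$ with $\por(A)\ge p$.
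\item[(b)] There are a compact set $E\subset\R^n$ with $\por(E)\ge p$, a probability measure $\mu$ on $E$, and a number
\[
s\ge n-1+\frac{\log2}{\log(1/\delta)}+\frac{c\,\delta}{\log(1/\delta)},
\]
such that $\mu(B(x,r))/r^s$ is bounded away from $0$ and $\infty$ for $x\in E$ and $0<r\le1$.
\end{enumerate}
\end{theorem}

If $\por(\mu)\ge p$, then for each $p'<p$ the set where $\por(\mu,x)\ge p'$ is not null. Applying (a) and letting $p'\uparrow p$, we obtain:

\begin{corollary}\label{cor}
Let $M_n(p)=\sup\{\dimp(\mu):\por(\mu)\ge p\}$. For $n\ge2$ and $p_n<p<\frac12$,
\[
\frac{c\,\delta}{\log(1/\delta)}\le M_n(p)-(n-1)-\frac{\log2}{\log(1/\delta)}\le C\delta\log^2(1/\delta).
\]
\end{corollary}

\noindent\textbf{Remark.}
The measure in (b) is doubling and has $\dimH(\mu)=s$. Hence the corollary also holds within the class of measures treated in \cite{EJJ1}. The best nondecreasing function $\Delta_n$ in the inequality $\dimp(\mu)\le n-\Delta_n(\por(\mu))$ of that paper is therefore
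\[
\Delta_n(p)=1-\frac{\log2}{\log(1/\delta)}-\delta^{1+o(1)} .
\]
In particular, no term of order $\log^{-k}(1/\delta)$ with $k\ge2$ occurs, and Example 1 is not extremal for any $n\ge2$ and $p>p_n$. We do not determine the logarithmic factor in the last term.

\medskip
The proof of (a) rests on Lemma \ref{directions}(b), which says that few points see voids in two different directions, and on Proposition \ref{step}, which counts voids along lines. Some ingredients come from earlier work. Lemma \ref{directions}(a) is the covering estimate behind \eqref{salli}. Part (b) of that lemma is related to the estimate for orthogonal voids in \cite{JJKS}, and its proof uses Minty's change of variables for monotone relations \cite{Mi}. The passage from sets to measures could be taken from \cite{KSS}. We give a short direct argument instead, using the sums of square roots from \cite{B} and a count of heavy cubes as in \cite{KRS}. The example in (b) uses the classical snowflake effect, by which a slope $\vartheta$ increases length by a relative amount of order $\vartheta^2$.

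\section{Directions of voids}

In Sections 4--6 we put $m=n-1$. The letters $c,C$ denote positive constants depending only on $n$. The number $\eta>0$ is small in terms of $n$, and $\Lambda=\log(1/\eta)$. The set $E\subset\R^n$ is compact and nonempty. Let $N(F,r)$ be the least number of balls of radius $r$ covering $F$, and let
\[
b(r)=r^mN(E,r).
\]
Changing $r$ by a bounded factor changes $b(r)$ by a bounded factor.

\begin{definition}
The set $E$ is \emph{$\eta$-exposed at scale $\sigma$} if for every $x\in E$ there is $z$ with $\dist(z,E)\ge\sigma$ and $|z-x|\le(1+\eta)\sigma$.
\end{definition}

A void of radius $\sigma=pr$ inside $B(x,r)$ gives such a point $z$ with $\eta=\delta/p$. Subsets of an exposed set are exposed.

For $x\in E$, let $U(x,\sigma)$ consist of the unit vectors $(z-x)/|z-x|$ such that
\[
\dist(z,E)\ge t\quad\text{and}\quad|z-x|\le(1+5\eta)t\quad\text{for some }t\in[\sigma,2\sigma].
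\]
We compare directions up to sign, using $\omega(u,v)=\min\{|u-v|,|u+v|\}$. Let $\theta(x,\sigma)$ be the $\omega$-diameter of $U(x,\sigma)$.

\begin{lemma}\label{directions}
Let $E$ be $\eta$-exposed at scale $\sigma$. Then
\begin{enumerate}
\item[(a)] $b(r)\le Cb(\sigma)$ for $\eta\sigma\le r\le\sigma$;
\item[(b)] $(\eta\sigma)^mN\big(\{x\in E:\theta(x,\sigma)>\alpha\},\eta\sigma\big)\le C\eta\alpha^{-2}b(\sigma)$ for $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\sigma=1$ and count only the points of $E$ in one ball $B$ of radius $1$. Call $(x,u)$ a \emph{pair} if $x\in E\cap B$ and $u\in U(x,1)$. Every point of $E\cap B$ occurs in a pair. Expanding $|x'-z|^2\ge t^2$, with $z,t$ as in the definition of $U(x,1)$, gives
\begin{equation}\label{basic}
(x'-x)\cdot u\le\tfrac12|x'-x|^2+10\eta\qquad(x'\in E).
\end{equation}
For two pairs write $\Delta x=x'-x$ and $\Delta u=u'-u$. If $|\Delta x|\le\beta$ and both $u$ and $u'$ are within $\beta$ of a unit vector $e$, then \eqref{basic}, applied to both pairs, gives
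\begin{equation}\label{flat}
|\Delta x\cdot e|\le2\beta|\Delta x|+10\eta .
\end{equation}

Divide the pairs into at most $C$ families, in each of which these conditions hold with $\beta=1/24$ and a fixed $e$. Let $\pi$ be the projection onto $e^\perp$. Within a family, $|\Delta x|\le2|\pi\Delta x|+20\eta$. Cutting $e^\perp$ into cubes of side $r$, we find that
\begin{equation}\label{cover}
N(F,r)\le C(h/r)^m\quad\text{if }F\subset E\cap B,\ \operatorname{diam}F\le h,\ \eta\le r\le h .
\end{equation}
This proves (a).

We next claim that, for $\sqrt\eta\le\beta\le1$, the pairs fall into $C\beta^{-m}$ classes in each of which $x$ and $u$ vary by at most $\beta$. Work in one family, and put $w=3x+u$ and $L=|\Delta x|+|\Delta u|$. Adding the two instances of \eqref{basic} gives $-\Delta x\cdot\Delta u\le|\Delta x|^2+20\eta$. Hence
\[
|\Delta w|^2\ge3|\Delta x|^2+|\Delta u|^2-120\eta,\qquad\text{so}\qquad L\le2|\Delta w|+16\sqrt\eta .
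\]
Since $\Delta u\cdot(u+u')=0$, we have $|\Delta u\cdot e|\le|\Delta u|/24$. Together with \eqref{flat} this gives $|\Delta w\cdot e|\le L/4+30\eta$, and therefore
\[
L\le4|\pi\Delta w|+C\sqrt\eta .
\]
The points $\pi w$ lie in a subset of $e^\perp$ of bounded diameter. Cut it into cubes of side $\beta$. Each cube gives a class with $L\le C\beta$, and a bounded further subdivision proves the claim.

If $\alpha\le24\sqrt\eta$, then (b) follows from (a), and if $\alpha\ge\sqrt2$ the set in (b) is empty. In the remaining case put $\beta=\alpha/24$ and consider the triples $(x,u,v)$ with $x\in E\cap B$, $u,v\in U(x,1)$ and $\alpha<\omega(u,v)\le2\alpha$. The vector $v$ is within $2\alpha$ of $u$ or of $-u$. So by the claim the triples fall into $C\alpha^{-m}$ classes in each of which $x$, $u$ and $v$ vary by at most $\beta$.

Fix a class and a triple $(x_0,u_0,v_0)$ in it. Within the class, \eqref{flat} holds for $e=u_0$ and for $e=v_0$. The component of $v_0$ orthogonal to $u_0$ has length at least $\alpha/2$. If $e'$ is its direction, then
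\[
|\Delta x\cdot u_0|\le\tfrac18|\Delta x|+10\eta,\qquad
|\Delta x\cdot e'|\le\tfrac13|\Delta x|+40\eta/\alpha .
\]
Thus $|\Delta x|\le2|\pi'\Delta x|+C\eta/\alpha$, where $\pi'$ is the projection onto the $(m-1)$-dimensional space orthogonal to $u_0$ and $v_0$. The points $x$ of the class are therefore covered by $C(\alpha^2/\eta)^{m-1}$ sets of diameter $C\eta/\alpha$. By \eqref{cover}, each of these needs at most $C\alpha^{-m}$ balls of radius $\eta$. The number of balls for all classes together is at most
\[
C\alpha^{-m}(\alpha^2/\eta)^{m-1}\alpha^{-m}=C\eta^{1-m}\alpha^{-2}.
\]
Summing over $\alpha,2\alpha,4\alpha,\dots$ proves (b).
\end{proof}

\section{Counting voids along lines}

We measure the area of $E$ that faces voids of radius $\sigma$ by the volume of a thin shell. Put
\[
Z_\sigma=\{z:\dist(z,E)\ge\sigma\},\qquad f_\sigma(y)=\dist(y,Z_\sigma)-\sigma .
\]
The function $f_\sigma$ is $1$-Lipschitz, and $f_\sigma(y)\ge-\dist(y,E)$. Writing $|\cdot|$ for Lebesgue measure in $\R^n$ or on a line, define
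\begin{gather*}
S_\sigma=\{y:-2\eta\sigma\le f_\sigma(y)\le-\eta\sigma,\ \dist(y,E)\le4\eta\sigma\},\\
a(\sigma)=\frac{|S_\sigma|}{\eta\sigma},\qquad
\Phi(\rho)=\int_\rho^{2\rho}a(\sigma)\,\frac{d\sigma}\sigma .
\end{gather*}
If $E$ is $\eta$-exposed at scale $\sigma$, then
\begin{equation}\label{compare}
c\,b(\eta\sigma)\le a(\sigma)\le Cb(\eta\sigma).
\end{equation}
The upper bound is clear. For the lower one, note that $0\le f_\sigma(x)\le\eta\sigma$ for $x\in E$. The segment from $x$ to a nearest point of $Z_\sigma$ contains a point $y$ with $f_\sigma(y)=-3\eta\sigma/2$, and $B(y,\eta\sigma/2)\subset S_\sigma\cap B(x,3\eta\sigma)$. Now let $x$ run through a maximal $7\eta\sigma$-separated subset of $E$.

The key estimate is the following. Its point is the exact factor $2$ over the exact ratio of scales $\eta/2$.

\begin{proposition}\label{step}
Let $\lambda=\eta/2$. If $E$ is $\eta$-exposed at all scales in $[\eta^3\rho,\eta^{-3}\rho]$, then
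\[
\Phi(\lambda\rho)\le2\Phi(\rho)+C\eta\Lambda^3\,\Phi(\lambda^{-2}\rho).
\]
\end{proposition}

We need an elementary fact about chords.

\begin{lemma}\label{chord}
Let $e$ be a unit vector, $0<h\le\frac14$ and $R=|z-y|>0$. Suppose that $(z-y)\cdot e\ge(1-h)R$ and $(1-h)R\le R_1\le R$. Then
\[
|y+te-z|<R_1\quad\text{for}\quad(1+4h)(R-R_1)<t<2(1-2h)R .
\]
\end{lemma}

\begin{proof}
Put $D=R-R_1\le hR$ and $\kappa=1+4h\le2$. For $t\ge0$,
\[
|y+te-z|^2-R_1^2\le t^2-2(1-h)Rt+2RD .
\]
The right side is at most $0$ at $t=\kappa D$, because $\kappa(1-h)-1\ge2h$ and $\kappa^2D\le4hR$. By symmetry it is also at most $0$ at $t=2(1-h)R-\kappa D\ge2(1-2h)R$. It is negative in between.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Take $\rho=1$ and put $b_*=b(1/\eta)$. Three applications of Lemma \ref{directions}(a), together with \eqref{compare}, give
\begin{equation}\label{crude}
b(t)\le Cb_*\ \ (\eta^2\le t\le1/\eta),\qquad \Phi(1)\le Cb_*,\qquad b_*\le C\Phi(\lambda^{-2}).
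\end{equation}

\emph{Step 1: the total change of direction.}
Let $\sigma_j=2^j\lambda$, and let $J\le C\Lambda$ be the least integer with $\sigma_J\ge1/\eta$. For $x\in E$ put
\[
U(x)=\bigcup_{0\le j<J}U(x,\sigma_j),\qquad\Theta(x)=\sum_{0\le j<J}\theta(x,\sigma_j).
\]
Consecutive sets in the union intersect, since $E$ is exposed at each scale $\sigma_j$. So $U(x)$ has $\omega$-diameter at most $\Theta(x)$.

Let $\mathcal P$ consist of the cubes of a grid of side $\eta^2$ whose distance from $E$ is at most $4\eta^2$. They cover $S_{\sigma'}$ for every $\sigma'\in[\lambda,2\lambda]$. For $P\in\mathcal P$, let $\theta_j(P)$ and $\Theta(P)$ be the suprema of $\theta(x,\sigma_j)$ and $\Theta(x)$ over the points $x\in E$ with $\dist(x,P)\le4\eta^2$.

Lemma \ref{directions}(b) bounds the covering number of $\{x:\theta(x,\sigma_j)>\alpha\}$ at the radius $\eta\sigma_j\in[\eta^2/2,1]$. At most two applications of Lemma \ref{directions}(a) to the closure of this set pass to the radius $\eta^2$. With \eqref{crude} we get
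\[
\eta^{2m}\#\{P:\theta_j(P)>\alpha\}\le C\eta\alpha^{-2}b_*,\qquad\eta^{2m}\#\mathcal P\le Cb_* .
\]
Integrating against $2\alpha\,d\alpha$ over $(0,2)$, and using the second bound for $\alpha<\sqrt\eta$, gives $\eta^{2m}\sum_P\theta_j(P)^2\le C\eta\Lambda b_*$. Since $\Theta(P)^2\le J\sum_j\theta_j(P)^2$,
\begin{equation}\label{energy}
\eta^{2m}\sum_{P\in\mathcal P}\big(\eta+\Theta(P)^2\big)\le C\eta\Lambda^3b_* .
\end{equation}

\emph{Step 2: a common normal.}
Fix a ball $B=B(\xi,1)$ which meets a cube of $\mathcal P$, and let $B^+=B(\xi,1+8\eta)$. Choose $x_0\in E\cap B(\xi,2)$ and a point $z_0\in Z_{1/\eta}$ with $|z_0-x_0|\le(1+\eta)/\eta$. Let $e$ be the direction of $z_0-x_0$.

Every $x\in E\cap B(\xi,2)$ satisfies $|z_0-x|\le(1+5\eta)/\eta$. Thus the direction of $z_0-x$ belongs to $U(x)$, and it is within $8\eta$ of $e$. Hence
\begin{equation}\label{normal}
\omega(u,e)\le\Theta(x)+8\eta\qquad\big(x\in E\cap B(\xi,2),\ u\in U(x)\big).
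\end{equation}

Call a cube $P\in\mathcal P$ \emph{good} if $\Theta(P)\le1/20$, and let $G$ be the union of the good cubes. Consider a line $\ell$ parallel to $e$ which meets $B\cap G$. Let $\theta$ be the largest value of $\Theta(P)$ among the good cubes meeting $\ell\cap B$, and put
\[
h=h(\ell)=\theta^2+20\eta\le\tfrac1{100},\qquad
a^*_\ell(\sigma')=\frac{|\ell\cap B\cap G\cap S_{\sigma'}|}{\eta\sigma'},\qquad
a_\ell(\sigma)=\frac{|\ell\cap B^+\cap S_\sigma|}{\eta\sigma}.
\]

\emph{Step 3: the count on one line.}
We claim that
\begin{equation}\label{line}
a^*_\ell(\sigma')\le2(1+4h)\min\{10,a_\ell(\sigma)\}
\end{equation}
whenever $\sigma\in[\frac12,2]$, $\sigma'\in[\lambda,2\lambda]$ and $\sigma'\ge(1+10h)\lambda\sigma$.

Let $Y=\ell\cap B\cap G\cap S_{\sigma'}$. For $y\in Y$ choose a nearest point $x\in E$. Then $|x-y|\le4\eta\sigma'\le4\eta^2$ and $\Theta(x)\le\theta$. Choose also
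\begin{itemize}
\item a point $z\in Z_\sigma$ with $|z-x|\le(1+\eta)\sigma$, the centre of a large void;
\item a point $z'\in Z_{\sigma'}$ nearest to $y$, the centre of a small void.
\end{itemize}
We have $(1-2\eta)\sigma'\le|z'-y|\le(1-\eta)\sigma'$, so $|z'-x|\le(1+3\eta)\sigma'$. The directions of $z-x$ and $z'-x$ therefore lie in $U(x)$. They differ by at most $8\eta$ from those of $z-y$ and $z'-y$. By \eqref{normal} there are $e(y),e'(y)\in\{e,-e\}$ with
\[
(z-y)\cdot e(y)\ge(1-h)|z-y|,\qquad(z'-y)\cdot e'(y)\ge(1-h)|z'-y| .
\]

\emph{Large voids.} Here $\sigma-4\eta^2\le|z-y|\le(1+\eta)\sigma+4\eta^2$. The open ball about $z$ of radius $R_1=\sigma-4\eta^2$ contains no point of $Y$. Put $\tau=(1+6h)\eta\sigma$. By Lemma \ref{chord}, any point of $Y$ lying in the direction $e(y)$ from $y$ is at distance at most $\tau$ or at least $\sigma$ from $y$. In particular,
\begin{equation}\label{dichotomy}
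e(y_1)=e(y_2)\quad\Longrightarrow\quad|y_1-y_2|\le\tau\ \text{ or }\ |y_1-y_2|\ge\sigma .
\end{equation}
As $\ell\cap B$ has length at most $2$ and $\sigma\ge\frac12$, the set $Y$ is a union of at most $10$ sets of diameter at most $\tau$.

Now move from $y$ in the direction $e(y)$. We start with $f_\sigma(y)\ge-4\eta^2>-\eta\sigma$. By Lemma \ref{chord} with $R_1=(1-2\eta)\sigma$, we reach a first point with $f_\sigma=-2\eta\sigma$ within distance $\frac72\eta\sigma$. Let $I(y)$ be the open segment which ends at this point and begins at the last earlier point with $f_\sigma=-\eta\sigma$.

The segment $I(y)$ is a connected component of $\ell\cap\{-2\eta\sigma<f_\sigma<-\eta\sigma\}$. It has length at least $\eta\sigma$ and lies in $B^+\cap S_\sigma$. So there are at most $a_\ell(\sigma)$ different segments $I(y)$. The values of $f_\sigma$ at the ends of $I(y)$ determine $e(y)$. By \eqref{dichotomy}, the points $y$ sharing one segment form a set of diameter at most $\tau$. We have now shown that $Y$ is a union of at most $\min\{10,a_\ell(\sigma)\}$ sets of diameter at most $\tau$.

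\emph{Small voids.} The open ball about $z'$ of radius $R_1=(1-2\eta)\sigma'$ misses $S_{\sigma'}$. By Lemma \ref{chord}, two points of $Y$ with the same $e'(y)$ are at distance at most $(1+4h)\eta\sigma'$ or at least $2(1-3h)\sigma'$. The assumption on $\sigma'$ gives
\[
2(1-3h)\sigma'\ge(1-3h)(1+10h)\eta\sigma>\tau .
\]
So a subset of $Y$ of diameter at most $\tau$ is the union of two sets of diameter at most $(1+4h)\eta\sigma'$, one for each value of $e'(y)$. This proves \eqref{line}.

\emph{Step 4: integration.}
Taking $\sigma=\frac12$ in \eqref{line} shows that $a^*_\ell\le21$ on $[\lambda,2\lambda]$. We use this for $\sigma'\le(1+10h)\lambda$. For larger $\sigma'$ we take $\sigma=\sigma'/((1+10h)\lambda)\in[1,2]$, and \eqref{line} gives $a^*_\ell(\sigma')\le2a_\ell(\sigma)+80h$. Hence
\[
\int_\lambda^{2\lambda}a^*_\ell(\sigma')\frac{d\sigma'}{\sigma'}\le2\int_1^2a_\ell(\sigma)\frac{d\sigma}\sigma+300\,h(\ell).
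\]
Integrate this over the lines $\ell$. The lines meeting a given cube have $m$-dimensional measure at most $C\eta^{2m}$. A cube which is not good contributes at most $C\eta^{2m}\le C\eta^{2m}\Theta(P)^2$ to $|B\cap S_{\sigma'}|/(\eta\sigma')$. We obtain
\[
\int_\lambda^{2\lambda}\frac{|B\cap S_{\sigma'}|}{\eta\sigma'}\frac{d\sigma'}{\sigma'}
\le2\int_1^2\frac{|B^+\cap S_\sigma|}{\eta\sigma}\frac{d\sigma}\sigma
+C\eta^{2m}\sum_{P\cap B\ne\emptyset}\big(\eta+\Theta(P)^2\big).
\]
This inequality no longer involves $e$, and it is trivial if $B$ meets no cube of $\mathcal P$. Integrate it over all $\xi\in\R^n$ and divide by $|B|$. By \eqref{energy},
\[
\Phi(\lambda)\le2(1+8\eta)^n\Phi(1)+C\eta\Lambda^3b_* ,
\]
and \eqref{crude} completes the proof.
\end{proof}

\section{From sets to measures}

Let $\epsilon_0=C\eta\Lambda^3$ be the coefficient in Proposition \ref{step}, and put
\[
s(\eta)=m+\frac{\log(2+\epsilon_0)}{\log(2/\eta)} .
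\]

\begin{lemma}\label{count}
There is $K=K(n,\eta)$ such that, if $E$ is $\eta$-exposed at all scales in $[r,R]$, then $N(E,r)\le K(R/r)^{s(\eta)}N(E,R)$.
\end{lemma}

\begin{proof}
Take $R=1$ and let $K$ change from line to line. Put $\rho_k=\eta^3\lambda^k$ and $\Phi_k=\Phi(\rho_k)$. Trivially $\Phi_k\le KN(E,1)$ for $k=-2,-1,0$. As long as $k\ge0$ and $\eta^3\rho_k\ge r$, Proposition \ref{step} gives $\Phi_{k+1}\le2\Phi_k+\epsilon_0\Phi_{k-2}$. By induction, $\Phi_k\le K(2+\epsilon_0)^kN(E,1)$ for these $k$.

If there is no such $k$, the lemma is trivial. For the largest one, $r$ and $\rho_k$ are comparable, with constants depending on $\eta$. Then \eqref{compare} gives $N(E,r)\le K\rho_k^{-m}\Phi_k\le Kr^{-s(\eta)}N(E,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take $\eta=2\delta(1+2\delta)$ and $s=s(\eta)$. Then
\[
s\le n-1+\frac{\log2}{\log(1/\delta)}+C\delta\log^2(1/\delta).
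\]
Since $\eta>\delta/p$, there are $p_2<p_1<p$ with $1-p_1\le(1+\eta)p_2$.

A set $A$ with $\por(A)\ge p$ is the union of the sets
\[
A_i=\{x\in A\cap B(0,i):\por(A,x,r)>p_1\text{ for all }r<1/i\}.
\]
The closure of $A_i$ is $\eta$-exposed at all small scales. By Lemma \ref{count} its upper box dimension is at most $s$. Hence $\dimp(A)\le s$.

Now let $\mu$ be a measure and fix $t>s$. Let $M$ be a large integer, to be chosen below, and put $\varepsilon=M^{-2n}$. The set where $\por(\mu,x)\ge p$ is covered by countably many bounded sets $A$, for each of which there is $r_0>0$ with
\[
\por(\mu,x,r,\varepsilon)>p_1\qquad(x\in A,\ r<r_0).
\]
It is enough to show that $\overline d(\mu,x)\le t$ almost everywhere on such a set.

Let $\mathcal Q_k$ be the family of half-open $M$-adic cubes of side $M^{-k}$ that meet $A$. For a cube $Q$ of side $l$, let $Q^*$ be the concentric ball of radius $2\sqrt n\,l$. Fix $Q\in\mathcal Q_k$ with $l=M^{-k}<r_0$. Call a cube $Q'\in\mathcal Q_{k+1}$ inside $Q$ \emph{heavy} if $\mu(Q'^*)>\varepsilon\mu(Q^*)$. Form a finite set $F$ by choosing one point of $A$ in each heavy cube.

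Put $H=3\sqrt n/(p_1-p_2)$, and let $x\in F$ and $Hl/M\le r\le l$. There is a ball $B(z,p_1r)\subset B(x,r)\subset Q^*$ of mass at most $\varepsilon\mu(Q^*)$. It cannot contain $Q'^*$ for any heavy cube $Q'$. Therefore
\[
\dist(z,F)\ge p_2r,\qquad|z-x|\le(1-p_1)r\le(1+\eta)p_2r .
\]
So $F$ is $\eta$-exposed at all scales in $[p_2Hl/M,\,p_2l]$. By Lemma \ref{count} there are at most $K_1M^s$ heavy cubes, where $K_1$ does not depend on $M$ or $Q$.

The balls $Q'^*$ lie in $Q^*$ and have bounded overlap. Using the Cauchy--Schwarz inequality for the heavy cubes, we get
\[
\sum_{Q'\subset Q}\mu(Q'^*)^{1/2}\le\big(CK_1^{1/2}M^{s/2}+M^n\varepsilon^{1/2}\big)\mu(Q^*)^{1/2}\le\tfrac12M^{t/2}\mu(Q^*)^{1/2},
\]
provided $M$ was chosen large enough in terms of $n$, $p$ and $t$. Iterating, $\sum_{Q\in\mathcal Q_k}\mu(Q^*)^{1/2}=O(2^{-k}M^{kt/2})$. The cubes of $\mathcal Q_k$ with $\mu(Q^*)<M^{-kt}$ therefore have total mass $O(2^{-k})$. By the Borel--Cantelli lemma, almost every $x\in A$ satisfies $\mu(B(x,3\sqrt n\,M^{-k}))\ge M^{-kt}$ for all large $k$. Thus $\overline d(\mu,x)\le t$. Finally let $t\downarrow s$ along a sequence.
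\end{proof}

\section{A Cantor set of wavy curves}

We prove Theorem \ref{main}(b). It suffices to treat $n=2$, since for $n>2$ we may multiply the set by $[0,1]^{n-2}$ and the measure by Lebesgue measure. The idea is to split curves in two, as in Example 1, and to add waves of slope about $\sqrt\delta$ at each splitting.

A smooth Jordan curve $\gamma$ with unit normal $\nu$ has \emph{reach at least $R$} if
\begin{equation}\label{reach}
|(y-x)\cdot\nu(x)|\le\frac{|y-x|^2}{2R}\qquad(x,y\in\gamma).
\end{equation}
We use the following standard consequences; see \cite{F}.
\begin{itemize}
\item The curvature is at most $1/R$. For $0<|t|\le R$, the point $x+t\nu(x)$ has distance $|t|$ from $\gamma$, and the sign of $t$ determines on which side of $\gamma$ it lies.
\item A parallel curve at distance $t<R$ has reach at least $R-t$. Its length element differs from that of $\gamma$ by a factor in $[1-t/R,1+t/R]$.
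\item A disc of radius $r\le R/10$ meets $\gamma$ in at most one arc, of length at most $3r$.
\end{itemize}

\medskip\noindent\textbf{Construction.}
Fix a smooth function $\psi\not\equiv0$ supported in $(0,1)$, with $|\psi|,|\psi'|,|\psi''|\le1$. Put $A=4096/\int_0^1(\psi')^2$. In this section $\eta=\delta/p$ is small in terms of $A$, and
\[
\lambda=\frac\eta2(1-A\eta),\quad t_k=\lambda^k,\quad R_k=At_{k-1},\quad
w_k=\frac{\sqrt\eta}4R_{k+1},\quad a_k=\frac{A\eta}6\,t_k .
\]
Generation $k$ will consist of $2^k$ Jordan curves of reach at least $R_k$, each cut into arcs with lengths in $[w_k,2w_k]$. Generation $0$ is a circle of radius $R_0$.

A curve $\gamma$ of generation $k$ has two children, obtained from its two parallel curves $\tilde\gamma$ at distance $t_k$. An arc $I$ of $\gamma$ corresponds to an arc of $\tilde\gamma$ whose length $w$ satisfies
\[
\big|w/|I|-1\big|\le t_k/R_k\le\eta/(2A).
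\]
In particular $w_k/2\le w\le3w_k$. Parametrise this arc by arc length $u\in[0,w]$, let $\nu$ be its unit normal at $u=0$, and replace it by
\[
\gamma^*(u)=\tilde\gamma(u)+\zeta\,\frac{w^2}{4R_{k+1}}\,\psi(u/w)\,\nu,\qquad0\le\zeta\le1 .
\]
The displacement is at most $a_k$. The slope parameter $\vartheta=w/(4R_{k+1})$ lies in $[\sqrt\eta/32,\sqrt\eta]$, and $|\tilde\gamma'\cdot\nu|\le2w/R_k=O(\eta^{3/2})$. Hence the speed is
\[
|{\gamma^*}'(u)|=1+\tfrac12\zeta^2\vartheta^2\psi'(u/w)^2+O(\eta^2).
\]
For $\zeta=1$ the new length is at least $w(1+2\eta/A-O(\eta^2))>(1+\eta/A)|I|$. For $\zeta=0$ it is less than $(1+\eta/A)|I|$. We choose $\zeta$ so that the length is exactly $(1+\eta/A)|I|$. We then cut the new arc into equal pieces with lengths in $[w_{k+1},2w_{k+1}]$.

We check that the child $\gamma^*$ is a Jordan curve of reach at least $R_{k+1}$. First,
\[
|{\gamma^*}''|\le\frac2{R_k}+\frac1{4R_{k+1}}\le\frac1{3R_{k+1}} .
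\]
Inequality \eqref{reach} with $R=R_{k+1}$ is trivial when $|y-x|\ge2R_{k+1}$. Otherwise the corresponding points of $\tilde\gamma$ are within $3\lambda R_k$ of each other. They are joined by an arc, of length $L$ say, along which ${\gamma^*}'$ stays within $O(\sqrt\eta)$ of a fixed unit vector. So $|y-x|\ge0.9L$, which shows that $\gamma^*$ is simple. By Taylor's formula the left side of \eqref{reach} is at most $L^2/(6R_{k+1})\le|y-x|^2/(2R_{k+1})$.

\medskip\noindent\textbf{Separation.}
Put
\[
T_k=\sum_{j\ge k}(t_j+a_j)=\frac{1+A\eta/6}{1-\lambda}\,t_k,\qquad g_k=t_k-a_k-T_{k+1}.
\]
All descendants of a curve or arc of generation $k$ lie within $T_k$ of it. Both $T_k$ and $g_k$ equal $(1+O(\eta))t_k$. More precisely,
\[
\frac{2T_{k+1}}{\eta t_k}=1-\Big(\frac{5A}6-\frac12\Big)\eta+O(\eta^2),\qquad
\frac{g_k}{t_k}=1-\Big(\frac A6+\frac12\Big)\eta+O(\eta^2),
\]
and therefore
\begin{equation}\label{slack}
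2T_{k+1}\le\eta g_k .
\end{equation}

Two siblings of generation $k$ are at distance at least $2t_{k-1}-2a_{k-1}=2g_{k-1}+2T_k$. Any other two curves of that generation have their last common ancestor in a generation $j\le k-2$, and so are at distance at least $2g_j\ge t_{k-2}$.

Let $E$ be the intersection over $k$ of the closed $T_k$-neighbourhoods of generation $k$. For a curve $\gamma$ of generation $k$, let $E(\gamma)$ be the part of $E$ within $T_k$ of $\gamma$. Then
\begin{equation}\label{apart}
\dist(\gamma,E\setminus E(\gamma))\ge2g_{k-1}+T_k .
\end{equation}

\medskip\noindent\textbf{Porosity.}
We show that $E$ is $\eta$-exposed at every scale $\sigma\in[g_k,g_{k-1}]$ with $k\ge2$. Let $x\in E$, and let $\gamma_j$ be the curve of generation $j$ with $x\in E(\gamma_j)$.

Suppose first that $\sigma\le R_{k+1}/2$. Let $y$ be the point of $\gamma_{k+1}$ nearest to $x$. Put $z=y+(\sigma+T_{k+1})\nu$, where the normal $\nu$ at $y$ points to the side of $\gamma_{k+1}$ that does not contain its sibling. Then $z$ has distance $\sigma+T_{k+1}$ from $\gamma_{k+1}$, and at least that distance from the sibling. The remaining curves of generation $k+1$ are at distance at least $t_{k-1}$ from $y$, which is much larger than $\sigma$. So $\dist(z,E)\ge\sigma$. By \eqref{slack},
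\[
|z-x|\le\sigma+2T_{k+1}\le(1+\eta)\sigma .
\]

Suppose next that $\sigma\ge R_{k+1}/2=At_k/2$. Let $y$ be the point of $\gamma_k$ nearest to $x$, so that $g_k\le|x-y|\le T_k$. Let $z$ be the point at distance $\sigma+T_k\le R_k$ from $y$ on the ray through $x$. Then $\dist(z,E(\gamma_k))\ge\sigma$. By \eqref{apart}, the rest of $E$ is at distance at least $2g_{k-1}-\sigma\ge\sigma$ from $z$. Moreover,
\[
|z-x|-\sigma\le T_k-g_k=2a_k+2T_{k+1}\le(A/3+1)\eta t_k\le\eta\sigma .
\]

Thus $E$ is $\eta$-exposed at all small scales. Since $(2+\eta)p=1$, taking $\sigma=pr$ shows that $\por(E)\ge p$.

\medskip\noindent\textbf{Dimension.}
Generation $k$ has total length $L_k=L_0\,(2(1+\eta/A))^k$. Let $\mu_k$ be normalised arc length on it, and let $\mu$ be a weak limit point of the sequence $\mu_k$. This is a probability measure on $E$. For every arc $I$ of generation $k$ and every $j\ge k$, the descendants of $I$ in generation $j$ have $\mu_j$-mass exactly $|I|/L_k$.

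Let $x\in E$ and $k\ge2$. The disc $B(x,3t_k)$ meets only one curve of generation $k$, in length at most $9t_k$. It contains whole arcs of total length at least $t_k$. It also contains every arc that has a descendant meeting $B(x,t_k)$. Consequently
\[
\mu(B(x,t_k/2))\le\frac{9t_k}{L_k},\qquad\mu(B(x,5t_k))\ge\frac{t_k}{L_k}.
\]
It follows that $\mu(B(x,r))$ is comparable to $r^s$, with constants depending on $p$, where
\[
s=1+\frac{\log2+\log(1+\eta/A)}{\log(1/\lambda)} .
\]
Finally, $\eta\ge2\delta$ and $\log(1/\lambda)=\log(1/\delta)+O(\delta)$. The error in the denominator changes $s$ by only $O(\delta/\log^2(1/\delta))$. For small $\delta$ we therefore have
\[
s\ge1+\frac{\log2}{\log(1/\delta)}+\frac{\delta}{A\log(1/\delta)} .
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
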